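\documentclass{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[left=3cm, right=3cm, top=1.0in, bottom=1.0in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{The Plateau problem and Shiffman's theorem for hypersurfaces\\ with vanishing $k$-th mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We solve the Plateau problem for hypersurfaces of $\R^{n+1}$ with $\sigma_k(\kappa)=0$, $2\le k\le n-1$, bounded by two uniformly convex hypersurfaces that lie in parallel hyperplanes and have overlapping projections. Below a critical height there is a smooth outermost solution with strictly convex horizontal sections. Above that height there is no connected solution. The critical height satisfies a Brunn--Minkowski inequality. We also prove that the sections are strictly convex for every admissible graph over a convex ring and, when $k=n-1$, for every connected elliptic solution.
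\end{abstract}

\section{Introduction}

In 1956 Shiffman \cite{Sh} proved that a minimal annulus in $\R^3$ bounded by convex curves in two parallel planes meets every intermediate plane in a strictly convex curve. Meeks and White \cite{MW} later analysed the corresponding Plateau problem. They showed that if the two curves bound a compact connected minimal surface, then they bound one or two minimal annuli. In higher dimensions, Schoen \cite{Sc} proved rotational symmetry for coaxial spherical boundaries, and Korevaar \cite{Ko} proved that minimal graphs over convex rings have strictly convex level sets.

The minimal surface equation is the case $k=1$ of
\begin{equation}\label{eq:main}
\sigma_k(A)=\sum_{i_1<\dots<i_k}\kappa_{i_1}\cdots\kappa_{i_k}=0 .
\end{equation}
Here $A=d\nu$ is the shape operator of a hypersurface $M^n\subset\R^{n+1}$ with unit normal $\nu$, and $\kappa_1,\dots,\kappa_n$ are its eigenvalues. The solutions are the critical points of $\int_M\sigma_{k-1}(A)$, see Reilly \cite{Re}. For $k=2$ they are the hypersurfaces of zero scalar curvature. A solution is \emph{elliptic} if the Newton tensor $T_{k-1}(A)=\partial\sigma_k/\partial A$ is definite. For $k\ge2$ this is not automatic: the equation is fully nonlinear and may degenerate.

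Hounie and Leite \cite{HL1,HL2} characterized ellipticity for \eqref{eq:main}, proved a maximum principle, and obtained symmetry and nonexistence theorems. For the Hessian equation $\sigma_k(D^2u)=0$, which is the small gradient limit of \eqref{eq:main}, smoothness and convexity of level sets in convex rings were proved recently in \cite{Cap,ZZ}. For the inhomogeneous Hessian equation, convexity can fail \cite{WX}.

Two questions remain for the curvature equation when $k\ge2$. When do two convex boundaries in parallel hyperplanes span a smooth solution, and are its sections convex? As far as we know, both were open apart from rotational hypersurfaces and perturbative cases.

Throughout, $n\ge3$ and $2\le k\le n-1$. The sets $K_0,K_1\subset\R^n$ are smooth uniformly convex bodies with a common interior point, which we take as the origin. A \emph{spanning hypersurface of height $\tau>0$} is a compact connected $C^2$ immersed hypersurface that satisfies \eqref{eq:main} and whose boundary is mapped diffeomorphically onto
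\[
(\partial K_0\times\{0\})\cup(\partial K_1\times\{\tau\}).
\]
We assume neither embeddedness nor ellipticity. We call it a \emph{convex tube} if it is smooth and meets each hyperplane $\{x_{n+1}=c\}$, $0\le c\le\tau$, transversally in the boundary of a uniformly convex body. Convex tubes are elliptic, by Section \ref{sec:two}.

\begin{theorem}\label{thm:plateau}
There is a number $\tau^*=\tau^*(K_0,K_1)\in(0,\infty)$ with the following properties.
\begin{enumerate}
\item If $0<\tau<\tau^*$, there is a convex tube of height $\tau$ which encloses every spanning hypersurface of height $\tau$.
\item If $\tau>\tau^*$, there is no spanning hypersurface of height $\tau$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:shiffman}
A smooth spanning hypersurface with nowhere vanishing Gauss--Kronecker curvature is a convex tube. If $k=n-1$, every smooth elliptic spanning hypersurface is a convex tube.
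\end{theorem}

Thus Shiffman's theorem holds for elliptic scalar-flat hypersurfaces of $\R^4$, with no assumption on their topology. For graphs no nondegeneracy is needed, and Korevaar's theorem extends to every $k$. We write $\Gamma_k$ for the G{\aa}rding cone, recalled in Section \ref{sec:two}.

\begin{theorem}\label{thm:graph}
Let $K_1\subset\operatorname{int}K_0$ and $\Omega=\operatorname{int}K_0\setminus K_1$. Let $u\in C^2(\overline\Omega)$ equal $0$ on $\partial K_0$ and $\tau>0$ on $\partial K_1$. Suppose that its graph is an admissible solution of \eqref{eq:main}, that is, $A\in\partial\Gamma_k$ for the upward normal. Then $Du\neq0$ in $\Omega$, and each level set of $u$ bounds a convex body and has positive principal curvatures.
\end{theorem}

We also obtain inequalities of Brunn--Minkowski and Urysohn type.

\begin{theorem}\label{thm:bm}
If $L_0,L_1$ is a second pair of bodies as above and $s\in[0,1]$, then
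\[
\tau^*\bigl((1-s)K_0+sL_0,\,(1-s)K_1+sL_1\bigr)\ge(1-s)\,\tau^*(K_0,K_1)+s\,\tau^*(L_0,L_1).
\]
Among pairs with prescribed mean widths, concentric balls maximize $\tau^*$.
\end{theorem}

We do not treat existence at $\tau=\tau^*$. For $k<n-1$ we do not know whether every elliptic spanning hypersurface is a convex tube.

We describe a hypersurface by the support functions of its sections, as in \cite{LS,BLS,Cap}. In these variables the nonlinearity of \eqref{eq:main} is a quotient $D_E\sigma_{n-k}/\sigma_{n-k}$, and G{\aa}rding's theorem makes it convex; see Proposition \ref{prop:convex}. Quotients of this kind were used for the $2$-Hessian equation by Li, Ma and Salani \cite{LMS}. The a priori estimates rely on a strict subsolution, following Guan and Spruck \cite{GS}. The proof of Theorem \ref{thm:shiffman} applies the maximum principle to a component of $A^{-1}$. Zhang and Zhou \cite{ZZ} use the inverse Hessian in a related way.

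\section{A convexity property of the equation}\label{sec:two}

\subsection{G{\aa}rding Cones}

Let $\Gamma_j$ be the component of $\{\sigma_j>0\}$ containing the identity, in the space of symmetric matrices of a given size. The following facts are standard \cite{Ga,CNS}. The cone $\Gamma_j$ is convex and is stable under the addition of positive semidefinite matrices. It contains the positive semidefinite matrices of rank at least $j$, and $\Gamma_j\subset\Gamma_{j-1}$. Moreover $T_{j-1}\ge0$ on $\overline\Gamma_j$.

If $N\in\partial\Gamma_j$ and $T_{j-1}(N)\neq0$, then $\Gamma_j$ coincides with $\{\sigma_j>0\}$ near $N$. Convexity therefore gives
\begin{equation}\label{eq:tangent}
D\sigma_j(N)[Y]=0\quad\Longrightarrow\quad D^2\sigma_j(N)[Y,Y]\le0 .
\end{equation}

We say that an $n\times n$ matrix has \emph{signature $(n-1,1)$} if it has $n-1$ positive eigenvalues and one negative eigenvalue. The next lemma is known; compare \cite{HL1} and \cite[Lemma 2.2]{ZZ}.

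\begin{lemma}\label{lem:sign}
Let $1\le j\le n-1$. If $N$ has signature $(n-1,1)$ and $\sigma_j(N)=0$, then $N\in\partial\Gamma_j$ and $T_{j-1}(N)>0$.
\end{lemma}

\begin{proof}
Write the eigenvalues as $(\mu',\mu_n)$, with $\mu_n=-\sigma_j(\mu')/\sigma_{j-1}(\mu')<0$. Raising $\mu_n$ to $0$ makes $\sigma_j$ positive and leads to a matrix in $\Gamma_j$. Hence $N\in\partial\Gamma_j$. The last eigenvalue of $T_{j-1}(N)$ is $\sigma_{j-1}(\mu')>0$. For $i<n$, let $\mu''$ be $\mu'$ with $\mu_i$ removed. The $i$-th eigenvalue is
\[
\sigma_{j-1}(\mu'')+\mu_n\sigma_{j-2}(\mu'')
=\frac{\sigma_{j-1}(\mu'')^2-\sigma_j(\mu'')\sigma_{j-2}(\mu'')}{\sigma_{j-1}(\mu')},
\]
which is positive by Newton's inequality.
\end{proof}

\subsection{The Equation for the Support Function}

Put $l=n-k$ and $Q=\mathbb S^{n-1}\times[0,1]$. The symbols $\nabla$ and $\Delta$, applied to functions on $Q$, refer to the sphere. For a function $h(\theta,t)$ set
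\[
b=\nabla^2h+hI,\qquad p=h_t,\qquad q=\nabla h_t,\qquad W=\sqrt{\tau^2+p^2}.
\]
If $b>0$, then $X=(\nabla h+h\theta,\tau t)$ parametrizes a hypersurface whose section at height $\tau t$ has support function $h(\cdot,t)$. Its outer normal is $\nu=(\tau\theta,-p)/W$, and
\[
dX\cdot dX=|b\,d\theta+q\,dt|^2+W^2dt^2,\qquad
d\nu\cdot dX=\frac{\tau}{W}\bigl(b(d\theta,d\theta)-h_{tt}\,dt^2\bigr).
\]
Thus, in an orthonormal frame,
\begin{equation}\label{eq:A}
A=\frac{\tau}{W}\,P^{-T}\begin{pmatrix}b&0\\0&-h_{tt}\end{pmatrix}P^{-1},
\qquad P=\begin{pmatrix}b&q\\0&W\end{pmatrix}.
\end{equation}
Let $\tilde b=b\oplus0$ and $z=(q,W)\in\R^n$. When $h_{tt}\ne0$, we get
\[
A^{-1}=\frac W\tau\Bigl(\tilde b-\frac{zz^T}{h_{tt}}\Bigr).
\]
Define
\begin{equation}\label{eq:G}
G(b,q,p,\tau)=\frac{D_{zz^T}\sigma_l(\tilde b)}{\sigma_l(\tilde b)}
=\frac{q^TT_{l-1}(b)q+(\tau^2+p^2)\,\sigma_{l-1}(b)}{\sigma_l(b)}>0,
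\end{equation}
and $F_\tau[h]=h_{tt}-G(b,q,p,\tau)$. Since $\sigma_l$ is affine in rank-one directions,
\begin{equation}\label{eq:rankone}
\sigma_l\Bigl(\tilde b-\frac{zz^T}{s}\Bigr)=\sigma_l(b)\Bigl(1-\frac Gs\Bigr).
\end{equation}
The identity $\sigma_k(A)=\det A\;\sigma_l(A^{-1})$ now gives
\begin{equation}\label{eq:sigmaF}
\sigma_k(A)=-\frac{\tau^k\sigma_l(b)}{W^{k+2}\det b}\,F_\tau[h].
\end{equation}
By continuity this also holds where $h_{tt}=0$.

Let $h_0,h_1$ be the support functions of $K_0,K_1$. By \eqref{eq:sigmaF}, convex tubes correspond to smooth solutions of
\begin{equation}\label{eq:dirichlet}
F_\tau[h]=0\ \text{ and }\ b>0\ \text{ in }Q,\qquad h(\cdot,0)=h_0,\quad h(\cdot,1)=h_1 .
\end{equation}
For these solutions $h_{tt}>0$. So $A$ has signature $(n-1,1)$, and Lemma \ref{lem:sign} gives ellipticity. We shall also use the implication
\begin{equation}\label{eq:super}
b>0,\quad F_\tau[h]<0\quad\Longrightarrow\quad A\in\Gamma_k .
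\end{equation}
Indeed, with $b,q,p$ fixed, $A\in\Gamma_k$ for $h_{tt}\le0$, and $\sigma_k(A)$ stays positive while $h_{tt}<G$.

\subsection{Convexity and Ellipticity}

\begin{proposition}\label{prop:convex}
The function $G$ is jointly convex on $\{b>0,\ \tau>0\}$. The operator $F_\tau$ is strictly elliptic wherever $b>0$.
\end{proposition}

\begin{proof}
Regard $G$ first as a function of $(b,z)$. Since $\tilde b\in\Gamma_l$, formula \eqref{eq:rankone} shows that, for $s>0$,
\[
s>G(b,z)\quad\Longleftrightarrow\quad \tilde b-\frac{zz^T}{s}\in\Gamma_l .
\]
By the Cauchy--Schwarz inequality,
\[
\frac{z_1z_1^T}{s_1}+\frac{z_2z_2^T}{s_2}\ge\frac{(z_1+z_2)(z_1+z_2)^T}{s_1+s_2}.
\]
The properties of $\Gamma_l$ then imply that $G$ is subadditive in $(b,z)$. It is increasing in $W$, and $W$ is subadditive in $(p,\tau)$. Hence $G$ is subadditive in $(b,q,p,\tau)$. Being homogeneous of degree one, it is convex.

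For ellipticity, let $N=\tilde b-zz^T/G$. This matrix has signature $(n-1,1)$ and $\sigma_l(N)=0$. Vary $(b,q,s)$ at $s=G$ in the direction $(\xi\xi^T,\eta\xi,\eta^2)$, where $(\xi,\eta)\neq0$. The derivative of $\tilde b-zz^T/s$ is $\zeta\zeta^T$, where $\zeta=(\xi,0)-\eta z/G\ne0$. Differentiating \eqref{eq:rankone}, we find that the principal symbol of $F_\tau$ at $(\xi,\eta)$ equals
\[
\frac{G}{\sigma_l(b)}\,\zeta^TT_{l-1}(N)\zeta .
\]
This is positive by Lemma \ref{lem:sign}.
\end{proof}

\section{Subsolutions}

A smooth function on $Q$ is a \emph{strict subsolution of height $\tau$} if $b>0$ and $F_\tau>0$. It is then a strict subsolution of every smaller positive height. We define
\[
\tau^*=\sup\{\tau:\ \text{there is a strict subsolution of height $\tau$ with boundary values }h_0,h_1\}.
\]

\subsection{Adjusting the Boundary Values}

\begin{lemma}\label{lem:glue}
Suppose that $g$ is a strict subsolution of height $\tau$ with $g(\cdot,0)<h_0$ and $g(\cdot,1)<h_1$. Then there is a strict subsolution of height $\tau$ with boundary values $h_0,h_1$.
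\end{lemma}

\begin{proof}
Choose $x_0$ in the interior of the body with support function $g(\cdot,0)$, and put
\[
f=x_0\cdot\theta+\phi(t)\,(h_0-x_0\cdot\theta),\qquad \phi(t)=(1+\Lambda t)^{-a}.
\]
By \eqref{eq:G}, $F_\tau[f]\ge c\phi''-C(\phi'^2+\tau^2)/\phi$, with $c,C>0$ independent of $a$ and $\Lambda$. Since $\phi'^2/\phi=\frac a{a+1}\phi''$, we can fix $a>0$ so small that
\[
F_\tau[f]\ge \frac c2\,\phi''-\frac{C\tau^2}{\phi}.
\]
Next fix $m$ so large that $x_0\cdot\theta+(1+m)^{-a}(h_0-x_0\cdot\theta)<g(\cdot,0)$, and let $\delta=m/\Lambda$. For large $\Lambda$, the function $f$ is a strict subsolution for $0\le t\le\delta$. Also $f>g$ at $t=0$, and $f<g$ at $t=\delta$.

On $0\le t\le\delta$ replace $g$ by $\frac12(f+g)+\frac12\chi(f-g)$. Here $\chi$ is smooth and convex, $\chi(s)\ge|s|$, and $\chi(s)=|s|$ outside a small interval about $0$. At each point the data $(b,q,p,h_{tt})$ of the new function are a convex combination of those of $f$ and $g$, with a positive semidefinite matrix added to
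$\bigl(\begin{smallmatrix}b&q\\q^T&h_{tt}\end{smallmatrix}\bigr)$.
By Proposition \ref{prop:convex} the new function is a strict subsolution. It equals $h_0$ at $t=0$ and agrees with $g$ near $t=\delta$. Repeat the construction at $t=1$.
\end{proof}

\subsection{The Convex Hulls of the Sections}

A \emph{piece} is the part of a spanning hypersurface between two horizontal hyperplanes that meet it, translated vertically so that it lies between heights $0$ and $\tau$.

A spanning hypersurface lies in the convex hull of its boundary, and a piece lies in the convex hull of its two end sections. Otherwise some ball would contain the boundary, or the end sections, but not the whole set. At the point farthest from its center $A$ would be definite, contrary to \eqref{eq:main}.

For a piece $M$ of height $\tau$ define
\[
h_M(\theta,t)=\max\{x\cdot\theta:\ (x,\tau t)\in M\}.
\]
This function is bounded and upper semicontinuous on $Q$. By the convex hull property it is convex in $t$.

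\begin{lemma}\label{lem:touch}
Let $0<t_0<1$. If a smooth function $\psi$ touches $h_M$ locally from above at $(\theta_0,t_0)$ and has $b>0$ there, then $F_\tau[\psi](\theta_0,t_0)\ge0$.
\end{lemma}

\begin{proof}
Let $(x_0,\tau t_0)\in M$ attain $h_M(\theta_0,t_0)$. Then $x_0=\nabla\psi+\psi\theta_0$. Since $b>0$, the function
\[
\Psi(x,t)=\max_{\theta\text{ near }\theta_0}\bigl(x\cdot\theta-\psi(\theta,t)\bigr)
\]
is smooth near $(x_0,t_0)$. Its zero set describes the hypersurface defined by $\psi$, and $\Psi\le0$ at nearby points of $M$. So $M$ touches that hypersurface from inside, and $A_M\ge A_\psi$ for the common outer normal. If $F_\tau[\psi]<0$, then \eqref{eq:super} gives $A_M\in\Gamma_k$. This contradicts \eqref{eq:main}.
\end{proof}

\begin{proposition}\label{prop:necessary}
If there is a spanning hypersurface $M$ of height $\tau$, then $\tau\le\tau^*$.
\end{proposition}

\begin{proof}
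We use a sup-convolution, as in \cite{CIL}. Fix small $\delta,\varepsilon>0$. For $\delta\le t\le1-\delta$ put
\[
g(\theta,t)=\varepsilon+\max_{(x,\tau s)\in M}\{x\cdot\theta-\Lambda(t-s)^2\}.
\]
This function is semiconvex. By convexity in $t$, there is a constant $L=L(\delta)$ such that
\[
h_M(\theta,s)-h_M(\theta,t)\le L|s-t|\qquad\text{for all }s\in[0,1].
\]
A maximizer therefore has $|t-s|\le L/\Lambda$. Take $\Lambda$ so large that $L/\Lambda<\delta$ and $L^2/\Lambda\le\varepsilon/2$. Then $g\le h_M+2\varepsilon$.

By Alexandrov's theorem, $g$ has a second order expansion at almost every $(\theta_0,t_0)$. At such a point let $(x_0,\tau s_0)$ be a maximizer, and set $a=\varepsilon-\Lambda(t_0-s_0)^2\ge\varepsilon/2$. We have $g(\theta,t_0)\ge x_0\cdot\theta+a$, with equality at $\theta_0$. Hence $b\ge aI$ there. If $\phi$ is smooth and touches $g$ from above at $(\theta_0,t_0)$, then
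\[
\psi(\theta,t)=\phi(\theta,t+t_0-s_0)-a\,\theta\cdot\theta_0
\]
touches $h_M$ from above at $(\theta_0,s_0)$. Subtracting a linear function does not change $F_\tau$, so Lemma \ref{lem:touch} gives $F_\tau[\phi]\ge0$. Letting the Hessian of $\phi$ decrease to that of $g$, we obtain
\begin{equation}\label{eq:ae}
b\ge\tfrac\varepsilon2I,\qquad F_\tau[g]\ge0\qquad\text{almost everywhere.}
\end{equation}

Let $\bar g$ be the average of $g(R\theta,t+s)$ against a smooth probability density on $SO(n)\times\R$ supported near the identity. The singular part of the distributional Hessian of $g$ is positive semidefinite, and $F_\tau$ is invariant under rotations and translations. By Proposition \ref{prop:convex} and Jensen's inequality, the smooth function $\bar g$ satisfies \eqref{eq:ae} everywhere in $2\delta\le t\le1-2\delta$.

Fix $0<\lambda<1$. By \eqref{eq:G}, the function $\lambda\bar g(\theta,2\delta+(1-4\delta)t)$ is a strict subsolution of every height less than $\lambda(1-4\delta)\tau$. Recall that $h_M\le(1-t)h_0+th_1$ and $h_0,h_1>0$. So its boundary values are strictly below $h_0,h_1$ if $\delta$, $\varepsilon$ and the support of the density are small enough. Lemma \ref{lem:glue} gives $\tau^*\ge\lambda(1-4\delta)\tau$. Now let $\delta\to0$ and then $\lambda\to1$.
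\end{proof}

\section{Proof of Theorems \ref{thm:plateau} and \ref{thm:bm}}

\subsection{A Priori Estimates}

Let $h$ solve \eqref{eq:dirichlet}, and let $\mathcal L$ be the linearization of $F_\tau$ at $h$. Since $F_\tau$ is concave,
\begin{equation}\label{eq:concave}
\mathcal L(h-g)\le-F_\tau[g]<0\qquad\text{for every strict subsolution $g$ of height }\tau.
\end{equation}
Let $V$ run through the rotation fields $\theta_i\partial_j-\theta_j\partial_i$, $i<j$, so that $\sum V^2=\Delta$. Differentiate the equation in $t$, and once and twice along each rotation. By concavity,
\begin{equation}\label{eq:symm}
\mathcal L(h_t)=0,\qquad\mathcal L(Vh)=0,\qquad \mathcal L(\Delta h)\ge0 .
\end{equation}

\begin{proposition}\label{prop:estimates}
Let $\underline h$ be a strict subsolution of height $\tau$ with boundary values $h_0,h_1$, and let $h\ge\underline h$ solve \eqref{eq:dirichlet}. Then $\mathcal L$ satisfies the maximum principle, and
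\[
b\ge C^{-1}I,\qquad \|h\|_{C^m(Q)}\le C_m\quad\text{for all }m.
\]
The constants depend only on $n,k,\tau$ and $\underline h$. They are uniform when $\underline h$ varies in a compact smooth family.
\end{proposition}

\begin{proof}
Fix $\varepsilon>0$ such that $\underline h-\varepsilon$ and all the functions $\underline h\pm\varepsilon V\underline h$ are strict subsolutions. Put $w=h-\underline h+\varepsilon$. Then $w\ge\varepsilon$, and $\mathcal Lw<0$ by \eqref{eq:concave}. This gives the maximum principle.

\emph{Step 1: first order bounds.} Since $h_{tt}>0$, we have $\underline h\le h\le(1-t)h_0+th_1$. This bounds $h_t$ at $t=0,1$, and hence everywhere. In particular $w\le C$ and $\tau\le W\le C$. The gradient $\nabla h$ is bounded because $h(\cdot,t)$ is a bounded support function.

\emph{Step 2: the upper bound for $b$.} On $\partial Q$ we have $\Delta h\le Cw$. By \eqref{eq:symm} this holds throughout $Q$. Hence $0<b\le CI$.

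\emph{Step 3: curvature at the boundary.} By \eqref{eq:concave} and \eqref{eq:symm}, the functions
\[
f=h-\underline h\pm\varepsilon V(h-\underline h)
\]
satisfy $\mathcal Lf<0$. They vanish on $\partial Q$, so $\varepsilon|V(h-\underline h)|\le h-\underline h$. Divide by $t$ or $1-t$ and pass to the boundary. This gives $|q|\le C$ on $\partial Q$. There $b$ is prescribed, so the equation bounds $h_{tt}$. By \eqref{eq:A}, $|A|\le C$ on the boundary of the tube.

\emph{Step 4: curvature in the interior.} On the tube consider the Jacobi operator
\[
J\phi=T_{k-1}^{ij}(A)\,\phi_{;ij}+\Tr\bigl(T_{k-1}(A)A^2\bigr)\phi .
\]
A variation with normal speed $\phi$ changes $\sigma_k(A)$ at the rate $-J\phi$. The variation $h+sw$ has normal speed $\phi=\tau w/W$. By \eqref{eq:sigmaF}, $J\phi$ is a positive multiple of $\mathcal Lw$. Thus
\[
J\phi<0,\qquad C^{-1}\le\phi\le C .
\]
Let $H=\Tr A$. Contract Simons' identity $\Delta_MA_{ij}=H_{;ij}+H(A^2)_{ij}-|A|^2A_{ij}$ with $T_{k-1}(A)$, and differentiate \eqref{eq:main} twice. Since $\Tr(T_{k-1}(A)A)=k\sigma_k(A)=0$, we obtain
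\[
JH=-\sum_iD^2\sigma_k(A)[A_{;i},A_{;i}]\ge0 .
\]
The inequality follows from Lemma \ref{lem:sign} and \eqref{eq:tangent}. The maximum principle and Step 3 give $H\le C\phi\le C$. Since $A\in\overline\Gamma_2$, we have $H\ge0$ and $|A|^2=H^2-2\sigma_2(A)\le C$.

The upper left block of \eqref{eq:A} is $\tau b^{-1}/W$, and the upper right block is $-\tau b^{-1}q/W^2$. With Step 2 this yields $b\ge C^{-1}I$ and $|q|\le C$. The equation then bounds $h_{tt}$.

\emph{Step 5: higher derivatives.} The data $(b,q,p,h_{tt})$ now lie in a fixed compact convex subset of $\{b>0\}$. On this set the operator is smooth, concave and uniformly elliptic, and the boundary values are smooth. The Evans--Krylov estimate up to the boundary \cite{CKNS,GT} gives a global $C^{2,\alpha}$ bound. Schauder estimates give the remaining bounds.
\end{proof}

\subsection{The Deformation Argument}

For a positive function $\rho$ of $t$ alone, \eqref{eq:G} gives
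\begin{equation}\label{eq:radial}
F_\tau[\rho]=\rho''-\frac lk\,\frac{\tau^2+\rho'^2}{\rho}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:plateau}]
\emph{The critical height.} Take $r>0$ with $2r<\min(h_0,h_1)$. The function $r+\varepsilon(t-\frac12)^2$ is a strict subsolution if first $\varepsilon$ and then $\tau$ are chosen small. So $\tau^*>0$ by Lemma \ref{lem:glue}.

Conversely, take a strict subsolution of height $\tau$ with boundary values $h_0,h_1$. By Proposition \ref{prop:convex}, its average $\rho(t)$ over $SO(n)$ is again a strict subsolution. Let $R=\max\{|x|:x\in K_0\cup K_1\}$. Then $0<\rho\le R$ and $\rho''\ge l\tau^2/(kR)$. Hence $\tau^2\le8kR^2/l$, and $\tau^*<\infty$. Part 2 of the theorem is Proposition \ref{prop:necessary}.

\emph{Existence.} Let $\tau<\tau^*$, and let $\underline h$ be a strict subsolution of height $\tau$ with boundary values $h_0,h_1$. For large $r>R$, the solution of $F_\tau[\rho]=0$ with $\rho(\frac12)=r$ and $\rho'(\frac12)=0$ exists on $[0,1]$. It satisfies $\rho\ge r$ and $\rho'=O(1/r)$. By \eqref{eq:radial}, $\underline\rho=\rho-t(1-t)$ is a strict subsolution when $r$ is large. Consequently so is
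\[
\underline h^s=s\underline h+(1-s)\underline\rho,\qquad 0\le s\le1 .
\]

Let $\mathcal S$ be the set of pairs $(s,h)$ such that $h$ is smooth, $b>0$, $F_\tau[h]=0$, and $h\ge\underline h^s$ with equality on $\partial Q$. It contains $(0,\rho)$, and it is compact by Proposition \ref{prop:estimates}.

At each point of $\mathcal S$ the Dirichlet problem for $\mathcal L$ is uniquely solvable. The implicit function theorem gives a unique local branch of solutions $h^s$. We claim that this branch stays in $\mathcal S$. Choose $\varepsilon>0$ such that all $\underline h^s-\varepsilon$ are strict subsolutions. By continuity $h^s-\underline h^s+\varepsilon$ stays positive, so by \eqref{eq:concave} the linearization at $h^s$ satisfies the maximum principle. Applying it to $h^s-\underline h^s$ gives $h^s\ge\underline h^s$, as claimed.

Thus $\mathcal S\to[0,1]$ is a covering map. There is therefore a continuous family $h^s$, $0\le s\le1$, with $h^0=\rho$. The function $h^1$ solves \eqref{eq:dirichlet}.

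\emph{The tube is outermost.} We prove slightly more:
\begin{equation}\label{eq:outermost}
h_M\le h^1\quad\text{for every piece $M$ of height $\tau$ with end sections in $K_0$ and $K_1$.}
\end{equation}
Fix $s_1<1$. For small $\eta>0$ and all $s\le s_1$, the function $h^s-\eta$ has $b>0$ and exceeds $h_M$ on $\partial Q$. For $s=0$ it exceeds $h_M$ on all of $Q$. Subtracting $\eta$ replaces $b$ by $b-\eta I$, so strict ellipticity gives $F_\tau[h^s-\eta]<0$. By Lemma \ref{lem:touch}, the continuous function $s\mapsto\min_Q(h^s-\eta-h_M)$ cannot vanish on $[0,s_1]$. Hence $h_M\le h^{s_1}$. Letting $s_1\to1$ proves \eqref{eq:outermost}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bm}]
Let $f$ and $g$ be strict subsolutions for the two pairs, of heights $\tau_K$ and $\tau_L$. By Proposition \ref{prop:convex}, $(1-s)f+sg$ is a strict subsolution of height $(1-s)\tau_K+s\tau_L$. Its boundary values are the support functions of the Minkowski combinations. Taking suprema proves the inequality.

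Likewise, the average of $f$ over $SO(n)$ is a strict subsolution of height $\tau_K$. Its boundary values are the support functions of the centered balls with the same mean widths as $K_0$ and $K_1$. This proves the second assertion.
\end{proof}

\section{Proof of Theorem \ref{thm:shiffman}}

Suppose that $\sigma_n(A)\neq0$ on $M$. At a boundary point a unit normal has the form $(\alpha\theta,\beta)$, where $\theta$ is the outer normal of $K_i$. The restriction of the form $A$ to the boundary is $\alpha$ times the second fundamental form of $\partial K_i$. If $\alpha=0$, then $A$ has rank at most $2<n$, which is excluded. So this restriction is definite. On the other hand, $A$ itself is not definite, by \eqref{eq:main}.

Since $M$ is connected and $n\ge3$, there is thus at every point exactly one unit normal $\nu$ for which $A$ has signature $(n-1,1)$. It depends smoothly on the point. With this choice, $A$ is positive definite along the boundary.

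Let $e=e_{n+1}$, let $e^\top$ be its tangential part, and put
\[
N=A^{-1},\qquad \varphi=\langle Ne^\top,e^\top\rangle .
\]
For a form of signature $(n-1,1)$,
\begin{equation}\label{eq:lorentz}
\varphi<0\quad\Longleftrightarrow\quad e^\top\ne0\ \text{ and $A$ is positive definite on }(e^\top)^\perp .
\end{equation}
Hence $\varphi<0$ on $\partial M$. We show that $\varphi<0$ everywhere.

The Gauss map is a local diffeomorphism. Use it as a local parameter, and extend the support function $X\cdot\nu$ to a function $v$ which is homogeneous of degree one on a cone in $\R^{n+1}$. On the unit sphere, $D^2v=N\oplus0$ and $v_{ee}=\varphi$. Moreover
\[
\sigma_l(D^2v)=\sigma_l(N)=\sigma_k(A)/\sigma_n(A)=0 .
\]
By Lemma \ref{lem:sign}, $N\in\partial\Gamma_l$. Therefore $D^2v\in\partial\Gamma_l$, and
\[
T_{l-1}(D^2v)=T_{l-1}(N)\oplus\sigma_{l-1}(N)>0 .
\]
Differentiating $\sigma_l(D^2v)=0$ twice in the direction $e$ and using \eqref{eq:tangent}, we get
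\[
\Tr\bigl(T_{l-1}(D^2v)\,D^2v_{ee}\bigr)\ge0 .
\]
The function $v_{ee}$ is homogeneous of degree $-1$. On the sphere, the tangential block of its Hessian is $\overline\nabla^2\varphi-\varphi I$ and the radial entry is $2\varphi$. Here $\overline\nabla$ is the connection of the metric pulled back by the Gauss map. Since $\Tr T_{l-1}(N)=(k+1)\sigma_{l-1}(N)$, we obtain on all of $M$
\[
T_{l-1}^{ij}(N)\,\overline\nabla_{ij}\varphi-(k-1)\sigma_{l-1}(N)\,\varphi\ge0 .
\]
By the strong maximum principle, a nonnegative interior maximum would make $\varphi$ constant, contrary to its boundary values. Hence $\varphi<0$ on $M$.

By \eqref{eq:lorentz} the height function has no critical point, so $M$ is diffeomorphic to $\partial K_0\times[0,1]$. Each section is a closed connected immersed hypersurface of $\R^n$ with positive definite second fundamental form. Since $n\ge3$, Hadamard's theorem shows that it is embedded and bounds a uniformly convex body. Thus $M$ is a convex tube.

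Finally, let $k=n-1$ and let $M$ be elliptic. By the Cayley--Hamilton theorem and \eqref{eq:main},
\[
A^2T_{n-2}(A)=-\sigma_n(A)I .
\]
If $\sigma_n(A)=0$ at some point, then $A=0$ there. Then $T_{n-2}(A)=0$ as well, which contradicts ellipticity. So the first part applies. \qed

\section{Proof of Theorem \ref{thm:graph}}

Let $M$ be the graph of $u$. By Proposition \ref{prop:necessary}, $\tau\le\tau^*$. For $0<\lambda<1$, let $h^\lambda$ describe the outermost tube of height $\lambda\tau$. Let $C_t$ be the body with support function $h^\lambda(\cdot,t)$. Extend $u$ by $\tau$ on $K_1$, and set $U_t=\{u\ge\tau t\}$. The boundary of $U_t$ lies in the section of $M$ at height $\tau t$, so $\operatorname{conv}U_t$ has support function $h_M(\cdot,t)$.

\subsection{Convexity}

We claim that
\begin{equation}\label{eq:sandwich}
\operatorname{conv}U_{1-\lambda+\lambda t}\subset C_t\subset U_{\lambda t},\qquad 0<t\le1 .
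\end{equation}
The first inclusion is \eqref{eq:outermost}, applied to the piece of $M$ above height $(1-\lambda)\tau$.

For the second, take $0<\tau'<\lambda\tau$, and let $\Sigma$ be the hypersurface of height $\tau'$ defined by $h^\lambda$. For the outer normal it has signature $(n-1,1)$, and $\sigma_k<0$ by \eqref{eq:sigmaF}. Suppose that $x_{n+1}-u(x)$ has a positive maximum on $\Sigma$. This maximum is attained in the interior of $\Sigma$, over a point of $\Omega$. There $\Sigma$ touches a vertical translate of $M$ from below, so $A_\Sigma\in\overline\Gamma_k$ for the upward normal.

If that normal is the outer one, this contradicts $\sigma_k<0$. If it is the inner one, then $A_\Sigma$ has $n-1$ negative eigenvalues, which contradicts $T_1\ge0$ on $\overline\Gamma_2$. Letting $\tau'\to\lambda\tau$, we get $u\ge\lambda\tau t$ on $\partial C_t$. Every point of $C_t\setminus K_1$ lies on $\partial C_s$ for some $s\ge t$, and \eqref{eq:sandwich} follows.

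By \eqref{eq:sandwich}, $\operatorname{conv}U_s\subset U_{s-(1-\lambda)}$ for $s>1-\lambda$. Letting $\lambda\to1$ shows that each $U_s$ is convex, and that $h^\lambda\to h_M$ for $0<t<1$. Also $0<u<\tau$ in $\Omega$: the lower bound comes from \eqref{eq:sandwich}, and the upper bound from the convex hull property.

The function $h_M$ is locally Lipschitz in $t\in(0,1)$, uniformly in $\theta$. It follows that $\partial U_t=\{u=\tau t\}$. It also follows that $u$ decreases at least linearly along the outer normals of $U_t$. Hence $Du\ne0$ in $\Omega$.

\subsection{Strict Convexity}

Let $\Lambda=\sup_\Omega|Du|$. Following an outer normal ray of $K_1$, we see that
\[
h_M(\theta,t)\ge h_1(\theta)+\tau(1-t)/\Lambda .
\]
By the first inclusion in \eqref{eq:sandwich}, $-h_t^\lambda\ge\lambda\tau/\Lambda$ at $t=1$. Since $h^\lambda$ is bounded and convex in $t$, the function $w=-h^\lambda_t$ satisfies
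\[
\lambda\tau/\Lambda\le w\le C/t .
\]
By \eqref{eq:symm}, $\mathcal Lw=0$ and $\mathcal L(\Delta h^\lambda)\ge0$. So $\Delta h^\lambda/w$ attains its maximum on $\partial Q$. This gives
\[
\nabla^2h^\lambda+h^\lambda I\le\frac Ct\,I,
\]
with $C$ independent of $\lambda\in[\frac12,1)$.

Thus $C/t-h^\lambda(\cdot,t)$ is a support function, and so is its limit $C/t-h_M(\cdot,t)$. Therefore $U_t$ is a Minkowski summand of a ball of radius $C/t$. At each boundary point it is touched from outside by such a ball. The principal curvatures of $\{u=\tau t\}$ are consequently at least $t/C$. \qed

\end{document}
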